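\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
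\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Def}[1]{\langle #1\rangle^{\mathsf{def}}}
\newcommand{\TC}{\mathsf{(TC)}}
\newcommand{\RTC}{\mathsf{(RTC)}}

\title[Telescope conjecture for commutative rings]{Telescope conjecture for commutative rings:\\ a criterion and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a quasi-compact quasi-separated scheme with finite-dimensional cotangent spaces satisfies the Telescope Conjecture $\TC$ if and only if the maximal ideals of its stalks are finitely generated. This decides $\TC$ for all commutative rings of finite weak global dimension. In general, we show that $\TC$ is not controlled by ring epimorphisms, nor by bounded complexes of any amplitude: there is a zero-dimensional local ring which fails $\TC$, although over each of its finitely presented algebras every smashing localization with a bounded above idempotent is compactly generated. We also show that $\TC$ does not pass from $R$ to $R[t]$, and we answer a question of Hrbek on pseudoflat epimorphisms.
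\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The Telescope Conjecture $\TC$ asserts that the kernel of every smashing localization is generated by compact objects. It comes from Ravenel's work \cite{Rav84} on the stable homotopy category, where it is now known to be false \cite{BHLS23}. For the derived category $\D(R)$ of a commutative ring, the answer depends on $R$. It is positive for noetherian rings by Neeman \cite{Nee92}, for truncated polynomial rings by Dwyer and Palmieri \cite{DP08}, and for absolutely flat rings by Stevenson \cite{Ste14}, while Keller \cite{Kel94} built a counterexample from an idempotent ideal. One would therefore like to read off the answer from the ring. Bazzoni and Šťovíček \cite{BS17} achieved this for rings of weak global dimension at most one; see \cite{ST26} for recent work on this class.

For arbitrary schemes, Hrbek \cite{Hrb23}, building on \cite{HHZ21}, reduced $\TC$ to the statement that the residue field of each stalk generates the derived category of that stalk as a definable $\otimes$-ideal. He derived a necessary condition, which is (iii) below, and a sufficient condition in terms of purity of adic completions, but left open the problem of a ring-theoretic criterion. Our first result solves this problem whenever the cotangent spaces are finite-dimensional.

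\begin{customthm}{A}[Theorem~\ref{criterion}]\label{thmA}
Let $X$ be a quasi-compact and quasi-separated scheme such that $\dim_{k(x)}\mm_x/\mm_x^2<\infty$ for all $x\in X$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\TC$ holds for $\D(X)$,
\item[(ii)] the maximal ideal $\mm_x$ of $\Ocal_x$ is finitely generated for each $x\in X$,
\item[(iii)] for each $x\in X$ and each finitely generated ideal $I$ of $\Ocal_x$, the ring $\Ocal_x/I$ has no non-zero proper idempotent ideal.
\end{enumerate}
\end{customthm}

The hypothesis holds for every ring of finite weak global dimension, so the theorem of Bazzoni and Šťovíček extends from dimension one to all finite dimensions (Corollary~\ref{wgldim}). It also holds for every scheme of finite type over such a ring. The main implication is (ii)$\implies$(i), which needs no assumption of separation, coherence, or noetherianity of the underlying space.

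Theorem~\ref{thmA} says that, in finite embedding dimension, Keller's construction is the only obstruction to $\TC$. To our knowledge, all counterexamples over commutative rings in the literature violate (iii), including those of \cite{BS17,Hrb23,HS24,BH26}. It is thus tempting to expect that (iii) characterizes $\TC$ in general. A more cautious guess uses the Restricted Telescope Conjecture $\RTC$ of \cite{Hrb23}, which says that every pseudoflat ring epimorphism is flat, and imposes it on all finitely presented $R$-algebras. This tests the smashing localizations whose idempotent $\lambda$ has no cohomology in positive degrees. Our second result refutes both guesses, and shows that allowing $\lambda$ to have cohomology up to any finite degree does not help.

\begin{customthm}{B}[Theorem~\ref{unbounded}]\label{thmB}
There is a countable local ring $R$ of Krull dimension zero such that:
\begin{enumerate}
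\item[(1)] $\TC$ fails for $\D(R)$;
\item[(2)] for every finitely presented $R$-algebra $A$, every smashing localization $\lambda\otimes-$ of $\D(A)$ with $H^i(\lambda)=0$ for $i\gg0$ is compactly generated.
\end{enumerate}
In particular, all finitely presented $R$-algebras satisfy $\RTC$, and $\RTC$ does not imply $\TC$.
\end{customthm}

We do not give a criterion valid for all commutative rings. Theorem~\ref{thmB} shows that such a criterion cannot consist in testing idempotent ideals, pseudoflat epimorphisms, or bounded above idempotent algebras. The next result shows that it cannot be stable under extension of the base field either. This should be compared with the étale local-global principle of Antieau \cite{Ant14}.

\begin{customthm}{C}[Theorem~\ref{poly}]\label{thmC}
There is a local $\mathbb{F}_2$-algebra $R$ of Krull dimension zero such that $\TC$ holds for $\D(R)$, but fails for $\D(R[t])$ and for $\D(R\otimes_{\mathbb{F}_2}\mathbb{F}_2(t))$.
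\end{customthm}

The same method produces a non-surjective pseudoflat epimorphism between zero-dimensional local rings (Theorem~\ref{epi}). This answers the question in \cite[Example 6.8]{Hrb23}; without pseudoflatness, such an example is due to Lazard \cite{Laz69}.

All our counterexamples rest on Krause's description \cite{Kra05} of smashing localizations by idempotent ideals of morphisms between compact objects. We generate such ideals by morphisms indexed by a binary tree, in the way Hebestreit and Scholze \cite{HS24} generate an idempotent ideal of a ring (see also \cite{BH26}). The new feature is that the morphisms run between Koszul complexes which change from node to node, and that the factorizations hold only up to homotopy. As a result, no idempotent ideal of the ring has to appear. Section~\ref{S:two-term} carries this out for two-term complexes. Section~\ref{S:long} combines long Koszul complexes with Tate's method of killing cycles \cite{Tat57} to obtain rings whose counterexamples are invisible up to a given degree. Section~\ref{S:unbounded} assembles these rings into a single one.

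\section{Definable $\otimes$-ideals and deep morphisms}

\subsection{Definable $\otimes$-ideals}
All rings are commutative, complexes are graded cohomologically, and modules are placed in degree zero. Tensor products in a derived category are derived, and $P^*$ denotes the dual of a perfect complex $P$. We say that $R$ satisfies $\TC$ if $\D(R)$ does.

A thick $\otimes$-ideal $\Dcal$ of $\D(R)$ is \emph{definable} if it consists of the objects $X$ with $\Hom(f,X)=0$ for all $f$ in some set of morphisms between perfect complexes. These ideals are precisely the essential images of smashing localizations, see \cite[\S1]{Hrb23}. Thus $\Dcal$ comes with a triangle
\[
e\to R\to\lambda\to\Sigma e
\]
such that $e\otimes\lambda=0$, the map $X\to\lambda\otimes X$ is the reflection of $X$ into $\Dcal$, and $\Hom(e\otimes X,\Dcal)=0$. In particular, $X\in\Dcal$ if and only if $e\otimes X=0$. We call $\lambda$ the \emph{idempotent} of $\Dcal$. The ideal $\Dcal$ is closed under products and coproducts, and the modules in $\Dcal$ are closed under pure submodules and direct limits. We call $\Dcal$ \emph{compactly generated} if the kernel of $\lambda\otimes-$ is generated by compact objects. The smallest definable $\otimes$-ideal containing $X$ is denoted by $\Def{X}$.

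A ring epimorphism $R\to R'$ is \emph{pseudoflat} if $\Tor_1^R(R',R')=0$. We use the following results from \cite{Hrb23}.

\begin{theorem}[Hrbek]\label{hrbek}\leavevmode
\begin{enumerate}
\item[(1)] A quasi-compact and quasi-separated scheme $X$ satisfies $\TC$ if and only if $\Def{k(x)}=\D(\Ocal_x)$ for all $x\in X$.
\item[(2)] A definable $\otimes$-ideal $\Dcal$ of $\D(R)$ is compactly generated if and only if $R_\pp\in\Dcal$ for each prime $\pp$ with $k(\pp)\in\Dcal$.
\item[(3)] If $(R,\mm,k)$ is local and $R/I$ has a non-zero proper idempotent ideal for some finitely generated ideal $I$, then $\Def{k}\neq\D(R)$.
\item[(4)] Pseudoflat epimorphisms $R\to R'$ correspond bijectively to the definable $\otimes$-ideals closed under taking cohomology, via $\Dcal=\{X\mid H^*(X)\text{ is an $R'$-module}\}$. The epimorphism is flat if and only if $\Dcal$ is compactly generated.
\end{enumerate}
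\end{theorem}
In \cite{Hrb23}, (1) is Theorem 4.2, (2) is Theorem 4.1 together with Proposition 3.2 and Lemma 2.4, (3) is Lemmas 6.1 and 6.7, and (4) is Lemma 5.1 and Theorem 5.5.

\begin{lemma}\label{closure}
Let $\Dcal$ be a definable $\otimes$-ideal of $\D(R)$ and let $B$ be an $R$-algebra.
\begin{enumerate}
\item[(1)] If $H^i(X)\in\Dcal$ for all $i$, then $X\in\Dcal$.
\item[(2)] The objects of $\D(B)$ whose restriction lies in $\Dcal$ form a definable $\otimes$-ideal of $\D(B)$. In particular, if $B\in\Dcal$, then all $B$-modules lie in $\Dcal$. If $B/N\in\Dcal$ for a nilpotent ideal $N$, then $B\in\Dcal$.
\item[(3)] If $B$ is noetherian and local, and its residue field lies in $\Dcal$, then $B\in\Dcal$.
\item[(4)] Let $B=\varinjlim B_i$ be a direct limit of rings. Suppose that for each $i$ there is a $B$-algebra $B_i'\in\Dcal$ such that $B_i\to B_i'$ is a split monomorphism of $B_i$-modules. Then $B\in\Dcal$.
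\item[(5)] Suppose that $H^i(\lambda)=0$ for $i>n$, where $n\geq0$. If there is an exact sequence of $R$-modules $0\to B\to X^0\to\dots\to X^l$ with $l>n$ and all $X^i\in\Dcal$, then $B\in\Dcal$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): A complex is built from its cohomology by extensions and by homotopy limits and colimits of truncations, cf.\ \cite[\S5]{Hrb23}.

\noindent
(2): The class is definable because $\Hom_{\D(R)}(f,X)=\Hom_{\D(B)}(f\otimes B,X)$. It is localizing, hence a $\otimes$-ideal. For the last claim, filter $B$ by the powers of $N$.

\noindent
(3): If $\nn$ is the maximal ideal, then $B/\nn^j\in\Dcal$ by (2). The map $B\to\prod_jB/\nn^j$ is pure by Krull's intersection theorem for finitely generated modules.

\noindent
(4): Let $z\ne0$ be an element of a finitely presented $B$-module $M$. The pair $(M,z)$ is obtained by base change from a pair $(M_i,z_i)$ over some $B_i$. Then $z_i\neq0$, so $z$ has non-zero image in $M\otimes_BB_i'=M_i\otimes_{B_i}B_i'$. Hence $B\to\prod_iB_i'$ is pure.

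\noindent
(5): The complex $X=(X^0\to\dots\to X^l)$ lies in $\Dcal$ and fits into a triangle $\Sigma^{-l-1}Z\to B\to X$ with $Z$ a module. We have $\Hom(e,X)=0$. Also $\Hom(e,\Sigma^{-l-1}Z)=0$, since $H^i(e)=0$ for $i>n+1$. Hence $\Hom(e,B)=0$, and $R\to B$ factors through $\lambda$. The composite $B\to\lambda\otimes B\to B\otimes B\to B$ then shows that $B$ is a retract of $\lambda\otimes B$.
\end{proof}

\subsection{Deep morphisms}
Let $(R,\mm,k)$ be a local ring. Every perfect complex is isomorphic to a \emph{minimal} one, that is, to a bounded complex of finite free modules whose differentials have entries in $\mm$. A chain map $f$ between minimal complexes satisfies $f\otimes k=0$ if and only if its entries lie in $\mm$.

\begin{dfn}
A morphism $f\colon P\to Q$ of perfect complexes over $R$ is \emph{deep} if $f\otimes\lambda=0$, where $\lambda$ is the idempotent of $\Def{k}$. Equivalently, the composite $P\to Q\to Q\otimes\lambda$ vanishes.
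\end{dfn}

Deep morphisms form an ideal, closed under tensoring with perfect complexes, and they satisfy $f\otimes k=0$. The next lemma is a special case of the theory of \cite{Kra05}. We include the short proof.

\begin{lemma}\label{deep}
Let $(R,\mm,k)$ be a local ring.
\begin{enumerate}
\item[(1)] Every deep morphism is a composite of two deep morphisms.
\item[(2)] Let $\Phi$ be a set of morphisms of perfect complexes such that each $f\in\Phi$ satisfies $f\otimes k=0$ and is a composite of two members of $\Phi$. Then
\[
\Dcal_\Phi=\{X\mid H^*(f\otimes X)=0\text{ for all }f\in\Phi\}
\]
is a definable $\otimes$-ideal containing $k$, and all members of $\Phi$ are deep.
\item[(3)] Base change along a local homomorphism preserves deep morphisms.
\item[(4)] If there is a non-zero deep morphism, then $R$ fails $\TC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): A deep morphism $P\to Q$ factors through $Y=Q\otimes e$. Write $Y$ as a directed homotopy colimit of perfect complexes $Y_i$. Since $Y\cong Y\otimes e$ and $P$ is compact, the morphism factors as $P\to Y_i\otimes e\to Y_i\to Y\to Q$ for some $i$. Both $P\to Y_i$ and $Y_i\to Q$ factor through objects killed by $\lambda$.

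\noindent
(2): The class $\Dcal_\Phi$ is defined by the shifts of the morphisms $f^*$, and it is closed under shifts, summands and coproducts. Let $X'\to X\to X''$ be a triangle with $X',X''\in\Dcal_\Phi$, and let $f=gh$ with $g,h\in\Phi$. The image of $H^*(h\otimes X)$ comes from $X'$, so it is killed by $H^*(g\otimes X)$. Thus $\Dcal_\Phi$ is localizing, hence a $\otimes$-ideal. It contains $k$, and so it contains $P^*\otimes\lambda$ for each perfect $P$. For $f\colon P\to Q$ in $\Phi$, the map $\Hom(P,P\otimes\lambda)\to\Hom(P,Q\otimes\lambda)$ is therefore zero, and $f$ is deep.

\noindent
(3) follows from (1) and (2). For (4), note that $\lambda\not\cong R$ and apply Theorem~\ref{hrbek}(1).
\end{proof}

\section{Schemes of finite embedding dimension}

In this section we first consider rings $R$ with the following property:
\begin{equation}\tag{$*$}\label{star}
\text{for each prime $\pp$, the ideal $\pp R_\pp$ is the radical of a finitely generated ideal $I_\pp$.}
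\end{equation}
We fix the ideals $I_\pp\subseteq R_\pp$. Such a ring has the ascending chain condition on primes, as one sees by localizing at the union of a chain. However, its spectrum need not be noetherian, even locally. Therefore neither noetherian induction nor the filtrations used to prove generation by residue fields (cf.\ \cite{BGS26}) are available. The following lemma takes their place.

\begin{lemma}\label{chain}
Let $R$ satisfy \eqref{star}, let $\Dcal$ be a definable $\otimes$-ideal of $\D(R)$, and let $I$ be an ideal. If $R_\pp/I_\pp\in\Dcal$ for all primes $\pp\supseteq I$, then $R/I\in\Dcal$.
\end{lemma}
\begin{proof}
Let $J\supseteq I$ be an ideal with $R/J\notin\Dcal$. We claim that there is an ideal $J'\supseteq J$ such that $R/J'\notin\Dcal$ and $J'$ is contained in no prime minimal over $J$.

\noindent
The object $Y=e\otimes R/J$ is non-zero and left orthogonal to $\Dcal$, so $Y\notin\Dcal$. By Lemma~\ref{closure}(1), some $M=H^i(Y)$ is not in $\Dcal$. The module $M$ is the direct limit of its finitely generated submodules, and each of these has a finite filtration by quotients of cyclic submodules of $M$. By Lemma~\ref{closure}(2), it follows that $M$ has a cyclic submodule $R/J'\notin\Dcal$. We have $J\subseteq J'$, since $J$ annihilates $M$. Now let $\pp$ be minimal over $J$. The finitely generated ideal $I_\pp$ is nilpotent modulo $JR_\pp$, so $(R/J)_\pp\in\Dcal$ by Lemma~\ref{closure}(2). Hence $Y_\pp=e\otimes(R/J)_\pp=0$, and $J'\not\subseteq\pp$. This proves the claim.

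\noindent
If $R/I\notin\Dcal$, the claim yields a chain $I=J_0\subseteq J_1\subseteq\cdots$ of proper ideals such that $J_{n+1}$ lies in no prime minimal over $J_n$. Let $\pp$ be a prime minimal over $\bigcup_nJ_n$. Some power of $I_\pp$ is contained in $\bigcup_nJ_nR_\pp$, and hence in a single $J_nR_\pp$. Then $\pp$ is minimal over $J_n$ and contains $J_{n+1}$, a contradiction.
\end{proof}

Under \eqref{star}, we can now check $\TC$ on one infinitesimal neighbourhood of each point.

\begin{theorem}\label{punctual}
A ring $R$ with property \eqref{star} satisfies $\TC$ if and only if $R_\pp/I_\pp$ belongs to $\Def{k(\pp)}\subseteq\D(R_\pp)$ for each prime $\pp$.
\end{theorem}
\begin{proof}
The condition is necessary by Theorem~\ref{hrbek}(1). For the converse, we may assume by the same result that $(R,\mm,k)$ is local, and we must show that $R\in\Dcal=\Def{k}$. By the hypothesis and Lemma~\ref{closure}(2), $k(\pp)\in\Dcal$ implies $R_\pp/I_\pp\in\Dcal$. In view of Lemma~\ref{chain} with $I=0$, it is enough to show that $\Dcal$ contains all residue fields.

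\noindent
Otherwise, choose a prime $\qq$ maximal with $k(\qq)\notin\Dcal$. Then $\qq\neq\mm$. For each $x\notin\qq$, Lemma~\ref{chain} gives $R/(\qq+xR)\in\Dcal$, so $x$ acts invertibly on $e\otimes R/\qq$. Thus $e\otimes R/\qq\cong e\otimes k(\qq)$. The complexes of vector spaces $e\otimes k(\qq)$ and $\lambda\otimes k(\qq)$ have zero tensor product, and the first one is non-zero. Hence $e\otimes k(\qq)\to k(\qq)$ is an isomorphism. Consequently, $e\otimes R/\qq\to R/\qq$ is a non-zero $R$-linear map from $k(\qq)$ to $R/\qq$. A domain which receives a non-zero linear map from its field of fractions is a field. So $\qq=\mm$, a contradiction.
\end{proof}

\begin{theorem}\label{criterion}
Let $X$ be a quasi-compact and quasi-separated scheme, and consider the conditions \textup{(i)--(iii)} of Theorem~\ref{thmA}. Then \textup{(ii)}$\implies$\textup{(i)}$\implies$\textup{(iii)}. If $\dim_{k(x)}\mm_x/\mm_x^2<\infty$ for all $x\in X$, then the three conditions are equivalent.
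\end{theorem}
\begin{proof}
(ii)$\implies$(i): Apply Theorem~\ref{punctual} to each stalk with $I_\pp=\pp R_\pp$, and use Theorem~\ref{hrbek}(1).

\noindent
(i)$\implies$(iii): This follows from parts (1) and (3) of Theorem~\ref{hrbek}.

\noindent
(iii)$\implies$(ii): Let $I$ be generated by lifts of a basis of $\mm_x/\mm_x^2$. Then $\mm_x=I+\mm_x^2$, so $\mm_x/I$ is a proper idempotent ideal of $\Ocal_x/I$. Hence $\mm_x=I$.
\end{proof}

\begin{cor}\label{wgldim}
Let $R$ be a ring such that each $k(\pp)$ has finite flat dimension over $R$, for example a ring of finite weak global dimension. Then $R$ satisfies $\TC$ if and only if $\pp R_\pp$ is finitely generated for each prime $\pp$.
\end{cor}
\begin{proof}
For a noetherian local ring $(S,\mm,k)$, the natural map $\bigwedge^n(\mm/\mm^2)\to\Tor^S_n(k,k)$ is injective by a theorem of Serre \cite[Chapter IV, Appendix I]{Ser00}. Every local ring is a direct limit of noetherian local rings along local homomorphisms, and both sides commute with such limits. So the map is injective for every local ring, and $\dim_k\mm/\mm^2$ is at most the flat dimension of $k$. Now Theorem~\ref{criterion} applies.
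\end{proof}

\begin{cor}\label{finitetype}
Let $Y\to X$ be a morphism of finite type between quasi-compact and quasi-separated schemes. If $X$ has finite-dimensional cotangent spaces and satisfies $\TC$, then the same is true for $Y$.
\end{cor}
\begin{proof}
If $y$ lies over $x$, then $\mm_x$ is finitely generated and $\Ocal_y/\mm_x\Ocal_y$ is noetherian. Hence $\mm_y$ is finitely generated.
\end{proof}

\begin{ex}
The maximal ideal of a valuation domain is either principal or idempotent. So in weak global dimension at most one, Corollary~\ref{wgldim} is the criterion of \cite[Theorem 7.2]{BS17}. By Corollary~\ref{finitetype}, $\TC$ holds for every finitely generated algebra over a strongly discrete valuation domain, that is, one without non-zero proper idempotent ideals. The rank of the valuation may be infinite.
\end{ex}

\section{Polynomial extensions and ring epimorphisms}\label{S:two-term}

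\subsection{Notation}
From now on, $k=\mathbb{F}_2$. Let $\Vcal$ be the class of local $k$-algebras with residue field $k$ in which every element of the maximal ideal has square zero. These rings have exactly one prime, and all homomorphisms between them are local. Since squaring is additive, $\Vcal$ is closed under subrings, non-zero quotients, direct limits, and tensor products and fibre products over $k$. Its finitely generated members are finite. We write $\Lambda(y_i: i\in I)=k[y_i: i\in I]/(y_i^2: i\in I)$ and call these members of $\Vcal$ \emph{free}.

An \emph{interval of level $d$} is one of the form $w=[i/2^d,(i+1)/2^d]\subseteq[0,1]$. A \emph{point of level $\leq d$} is an endpoint of such an interval. We always write $w=[q,r]$, denote the midpoint by $s$, and put $w'=[q,s]$ and $w''=[s,r]$.

For $N\geq1$, let $\Lambda_N$ be the free ring on variables $a_q$, for the points of level $\leq N$, and $b_w$, for the intervals of level $N$. For the intervals of level less than $N$, define recursively
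\[
b_w=b_{w'}\,a_s\,b_{w''}\in\Lambda_N.
\]
Then $\pi_N=a_1b_{[0,1]}$ is the product of all the variables except $a_0$, so it is non-zero.

For an element $x$ of a ring $R$, let $K(x)$ be the complex $R\xrightarrow{x}R$ in degrees $-1,0$. A chain map $K(x)\to K(x')$ is a pair $(g^{-1},g^0)$ with $x'g^{-1}=xg^0$. The null-homotopic maps are the pairs $(xh,x'h)$ with $h\in R$.

\subsection{Polynomial extensions}
A product of finite rings is easily built from the residue field, but products do not commute with adjoining a variable. We exploit this by means of null-homotopies whose degrees in $t$ are unbounded.

\begin{theorem}\label{poly}
There is $R\in\Vcal$ which satisfies $\TC$, such that $R[t]$ and $R\otimes_kk(t)$ fail $\TC$.
\end{theorem}
\begin{proof}
Let $\nn_N$ be the maximal ideal of $\Lambda_N$, and let $U_N=k[u]/(u^N)$. Consider the ideal $\mm_N=\nn_N\otimes_kU_N$ of $\Lambda_N\otimes_kU_N$, and put
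\[
R=k\oplus\prod_{N\geq1}\mm_N,
\]
with componentwise multiplication in the product. Then $R\in\Vcal$. Each $\mm_N$ is an $R$-module of finite length, so it lies in $\Def{k}$. Hence so do the product and $R$, and $R$ satisfies $\TC$ by Theorem~\ref{hrbek}(1).

\noindent
Let $a_q,\ ua_q,\ b_w\in R$ be the elements whose $N$-th component is the element of the same name if $q$, respectively $w$, has level $\leq N$, and is zero otherwise. Put $\xi_q=a_q+t\cdot ua_q\in R[t]$. Componentwise, this is $(1+tu)a_q$, so
\[
f_w=(a_qb_w,\ a_rb_w)\colon K(\xi_q)\to K(\xi_r)
\]
is a chain map over $R[t]$. Let $w$ have level $d$. The maps $f_w$ and $f_{w''}f_{w'}$ agree in the components $N>d$ by the definition of $b_w$, and both vanish in the components $N<d$. In the component $N=d$, the composite vanishes, and $f_w=(\xi_qh,\xi_rh)$ for $h=(1+tu)^{-1}b_w\in\mm_d[t]$. Thus $f_w$ is homotopic to $f_{w''}f_{w'}$.

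\noindent
The ring $R(t)=R\otimes_kk(t)$ is local, and it is the stalk of $R[t]$ at its minimal prime. By Lemma~\ref{deep}(2), the maps $f_w$ are deep over $R(t)$. It remains to show that $f_{[0,1]}$ is non-zero over $R(t)$. Otherwise, there are $0\neq p\in k[t]$ and $h\in R[t]$ with $p\,a_1b_{[0,1]}=\xi_1h$. Pass to the $N$-th component and compare the coefficients of the monomial $\pi_N$. We get $p=(1+tu)g$ in $U_N[t]$, where $\deg g\leq\deg h$. But then $g=p\sum_{i<N}(tu)^i$ has degree $\deg p+N-1$. This is impossible for large $N$.
\end{proof}

\subsection{Pseudoflat epimorphisms}

\begin{theorem}\label{epi}
There is $R\in\Vcal$ with $\bigcap_n\mm^n=0$ which admits a non-surjective pseudoflat epimorphism to a zero-dimensional local ring.
\end{theorem}
\begin{proof}
Let $S$ be the free ring on variables $x_q$ and $y_w$, for all points and intervals. Let $R\subseteq S$ be generated by the elements
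\[
x_q,\qquad x_qy_w,\qquad x_ry_w,\qquad h_w=y_w+y_{w'}x_sy_{w''}.
\]
The maximal ideal of $S$ has zero intersection of powers, so the same holds for $R$. The chain maps $f_w=(x_qy_w,x_ry_w)\colon K(x_q)\to K(x_r)$ are defined over $R$, and $f_w+f_{w''}f_{w'}=(x_qh_w,x_rh_w)$. So Lemma~\ref{deep}(2) applies to the set $\Phi$ of all $f_w$.

\noindent
We claim that $f_{[0,1]}\neq0$ in $\D(R)$. Otherwise, $x_1y_{[0,1]}=x_1h$ for some $h\in R$. Choose $N\geq 1$ such that $h$ is a polynomial in generators of $R$ which involve only variables of level $\leq N$. Map these variables to $\Lambda_N$ by $x_q\mapsto a_q$ and $y_w\mapsto b_w$. Grade $\Lambda_N$ by giving the variables $a_q$ degree $1$ and the variables $b_w$ degree $-1$. Then $b_w$ has degree $-1$ for every $w$ of level $\leq N$, and the elements $h_w$ in question map to zero. So the image of $x_1h$ is a sum of terms of positive degree. On the other hand, $x_1y_{[0,1]}$ maps to $\pi_N\neq0$, which has degree zero. This proves the claim, and shows that $R\notin\Dcal_\Phi$.

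\noindent
For a complex $P$ of free modules in degrees $-1,0$ and any complex $X$, there is an exact sequence
\[
0\to H^0(P\otimes H^iX)\to H^i(P\otimes X)\to H^{-1}(P\otimes H^{i+1}X)\to0,
\]
natural in $P$. Hence $\Dcal_\Phi$ is closed under taking cohomology. By Theorem~\ref{hrbek}(4), it corresponds to a pseudoflat epimorphism $\varphi\colon R\to R'$, which is not an isomorphism. We have $R'\neq0$ since $k\in\Dcal_\Phi$. Epimorphisms are injective on spectra, so $R'$ has exactly one prime. If $\varphi$ were surjective, its kernel would be a proper idempotent ideal, hence contained in $\bigcap_n\mm^n=0$. So $\varphi$ is not surjective.
\end{proof}

\section{Local rings with long coresolutions}\label{S:long}

The following notion is modelled on Lemma~\ref{closure}(5).

\begin{dfn}
Let $n\geq1$. A ring $G\in\Vcal$ is \emph{$n$-resolved} if there are a homomorphism $G\to\Lambda$ to a free ring and an exact sequence of $G$-modules
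\[
0\to G\to\Omega^0\to\dots\to\Omega^n
\]
in which each $\Omega^i$ is the restriction of a $\Lambda$-module.
\end{dfn}

By the Künneth formula, finite tensor products over $k$ of $n$-resolved rings are $n$-resolved. The goal of this section is to construct an $n$-resolved ring with a non-zero deep morphism.

Fix $n\geq1$ and put $c=n+1$. By a \emph{dg algebra} we mean a commutative differential graded $k$-algebra in degrees $\geq0$, with differential $\delta$ of degree $1$. There are no signs in characteristic two. A \emph{block} is a sequence $x_q=(x_{q,1},\dots,x_{q,c})$ of variables, and $K_q$ denotes the Koszul complex on $x_q$, placed in degrees $-c,\dots,0$. We write $\partial$ for the differential of $\Hom(K_q,K_r)$.

Let $\Omega$ be a dg algebra in which the variables $x_{q,a}$ and $x_{r,a}$ are cocycles of degree zero. A \emph{tower} from $K_q$ to $K_r$ over $\Omega$ is a sequence $\eta=(\eta_t)_{t\geq0}$, where $\eta_t$ is a homomorphism $K_q\to K_r$ of degree $-1-t$ with matrix entries in $\Omega^t$, such that
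\[
\delta\eta_t=\partial\eta_{t+1}\qquad(t\geq0).
\]
Here $\delta$ acts on the entries, and $\eta_t=0$ for $t\geq c$. The \emph{boundary} of $\eta$ is the chain map $f=\partial\eta_0$. Since $\delta f=\partial\partial\eta_1=0$, it is defined over $H^0(\Omega)$. If $g$ is a chain map out of $K_r$ defined over $H^0(\Omega)$, then $g\eta$ is a tower with boundary $gf$.

\subsection{A test algebra}
The following lemma will be used to show that a morphism is non-zero.

\begin{lemma}\label{test}
For each $m\geq1$, there is an augmented dg algebra $Y$ over the polynomial ring on $m+1$ blocks $x_0,\dots,x_m$ such that:
\begin{enumerate}
\item[(1)] every element of the augmentation ideal has square zero, and this ideal contains the variables;
\item[(2)] $H^t(Y)=0$ for $1\leq t\leq n-1$;
\item[(3)] there are towers $\eta^i$ from $K_{i-1}$ to $K_i$, for $1\leq i\leq m$, with entries in the augmentation ideal, such that the composite $f_m\cdots f_1$ of their boundaries is not null-homotopic over $H^0(Y)$.
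\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_i=K_{i-1}\otimes K_i^*$ be the dual of $\Hom(K_{i-1},K_i)$. It lives in degrees $-c,\dots,c$. Let $V_i$ be the complex with $V_i^t=C_i^{t+1}$ for $t\geq0$ and $V_i^t=0$ for $t<0$. Put $Z_i=\Coker(C_i^{-1}\to C_i^0)$, so that the differential of $C_i$ induces a map $Z_i\to V_i$. Working over $T_j=k[x_0,\dots,x_j]$, form the ordinary tensor products of trivial square-zero extensions
\[
M_j=\bigotimes_{i=1}^j(T_j\oplus Z_i)\longrightarrow Y_j=\bigotimes_{i=1}^j(T_j\oplus V_i).
\]
We prove by induction on $j$ that
\begin{enumerate}
\item[(a)] $K_j\otimes M_j$ has cohomology only in degree $0$,
\item[(b)] the cone of $M_j\to Y_j$ has cohomology only in degrees $\geq n$.
\end{enumerate}
Both statements are clear for $j=0$. Assume them for $j$. Put $M=M_j[x_{j+1}]$, and drop the index $j+1$ from $C$, $V$, $Z$ and $T$. The complex $M\otimes C$ is quasi-isomorphic to $\Sigma^{-c}K_j\otimes M_j$. By (a), it has cohomology only in degree $c$. It follows that $M\otimes Z=H^0(M\otimes V)$, and that the only other cohomology of $M\otimes V$ is in degree $c-1=n$. Now $M_{j+1}\to Y_{j+1}$ is the composite
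\[
M\otimes(T\oplus Z)\to M\otimes(T\oplus V)\to Y_j[x_{j+1}]\otimes(T\oplus V).
\]
The cone of the first map has cohomology only in degree $n$. The cone of the second has cohomology only in degrees $\geq n$, by (b) and because $T\oplus V$ is a bounded complex of free modules in non-negative degrees. This gives (b) for $j+1$.

\noindent
Next, the part of $M\otimes C$ in degrees $\leq0$ is a resolution of $M\otimes Z$ by free $k[x_{j+1}]$-modules. Modulo $x_{j+1}$, the complex $M\otimes C$ becomes a direct sum of copies of $\Sigma^{-p}K_j\otimes M_j$ with $p\geq0$. By (a), it is exact in negative degrees. So $\Tor_{>0}^{k[x_{j+1}]}(M\otimes Z,k)=0$. As $M_{j+1}=M\oplus(M\otimes Z)$, this gives (a) for $j+1$. We conclude that $H^0(Y_m)=M_m$ and $H^t(Y_m)=0$ for $1\leq t\leq n-1$.

\noindent
We now make the variables square to zero. Give $x_{i,a}$ the weight $\varepsilon_{i,a}$, where the $\varepsilon_{i,a}$ form a basis of a free commutative monoid. Let $(v_I)_{I\subseteq\{1,\dots,c\}}$ be the standard basis of a Koszul complex. Give the basis element $v_I\otimes v_J^*$ of $C_i$ the weight
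\[
\sum_{a\in I}\varepsilon_{i-1,a}+\sum_{a\notin J}\varepsilon_{i,a}.
\]
All differentials preserve weights. The components of $Y_m$ in the weights having some coefficient $\geq2$ form a dg ideal, which is a direct summand of $Y_m$ as a complex. Let $Y$ be the quotient by this ideal. Then (2) holds. Its augmentation ideal is generated by the variables and the $V_i$, so (1) holds as well.

\noindent
Since $V_i^t$ is dual to $\Hom(K_{i-1},K_i)^{-1-t}$, the coevaluation elements form a tower $\eta^i$. The complexes $K_i$ have rank one in degree zero, and the degree zero component of $f_i$ is the class $z_i\in Z_i$ of $v_\emptyset\otimes v_\emptyset^*$. Hence the degree zero component of $f_m\cdots f_1$ is $z=z_1\cdots z_m$. Its weight is $\sum_{i\geq1}\sum_a\varepsilon_{i,a}$, and $H^0(Y)$ agrees with $M_m$ in this weight and in all smaller ones. If the composite were null-homotopic over $H^0(Y)$, we would therefore have $z\in(x)M_m$, where $(x)$ is the ideal of all variables. However,
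\[
M_m/(x)M_m=\bigotimes_{i=1}^m\bigl(k\oplus C_i^0/(x)C_i^0\bigr),
\]
and the image of $z$ is a tensor product of basis vectors, so it is non-zero.
\end{proof}

\subsection{Killing cohomology}

\begin{prop}\label{resolved}
For each $n\geq1$, there is an $n$-resolved ring $G\in\Vcal$ with a non-zero deep morphism.
\end{prop}
\begin{proof}
For $N\geq0$, define a dg algebra $\Omega_N$ as follows. Its generators are a block $x_q$ in degree zero for each point of level $\leq N$, and the matrix entries of a tower $\eta_w$ from $K_q$ to $K_r$ for each interval $w$ of level $\leq N$. The differential is given by $\delta x_{q,a}=0$ and $\delta\eta_{w,t}=\partial\eta_{w,t+1}$. Let $f_w$ be the boundary of $\eta_w$. We impose that all generators square to zero, and that
\begin{equation}\label{relation}
\eta_{w,t}=f_{w''}\,\eta_{w',t}\qquad\text{for $t\geq1$ and $w$ of level less than $N$.}
\end{equation}
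The ideal of relations is stable under $\delta$, because $\eta_w+f_{w''}\eta_{w'}$ is a tower and squares are cocycles. For $w$ of level less than $N$, the homomorphism $h_w=\eta_{w,0}+f_{w''}\eta_{w',0}$ satisfies
\begin{equation}\label{homotopy}
\delta h_w=0,\qquad\partial h_w=f_w+f_{w''}f_{w'},
\end{equation}
where the first equality comes from \eqref{relation} with $t=1$.

\noindent
Start with $\varinjlim_N\Omega_N$. For each cocycle $\zeta$ of degree between $1$ and $n-1$, adjoin a variable $y$ with $y^2=0$ and $\delta y=\zeta$. This is legitimate, since $\delta(y^2)=0$ in characteristic two. Repeat the process countably many times, and let $\Omega$ be the union. Then $H^t(\Omega)=0$ for $1\leq t\leq n-1$. The relations \eqref{relation} have positive degree, so $\Omega^0$ is a free ring. Therefore its subring $G=H^0(\Omega)$ belongs to $\Vcal$ and is $n$-resolved. The chain maps $f_w$ are defined over $G$, and their entries lie in the maximal ideal. By \eqref{homotopy} and Lemma~\ref{deep}(2), they are deep.

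\noindent
Suppose that $f_{[0,1]}=\partial h$, where $h$ has entries in $G$. The entries of $h$ and the equations $\delta h=0$ and $\partial h=f_{[0,1]}$ involve finitely many generators and relations of $\Omega$. So they already exist in a dg algebra $\Omega'$ obtained from some $\Omega_N$ by successively adjoining finitely many variables $y$ as above.

\noindent
Let $Y$ be as in Lemma~\ref{test} for $m=2^N$. Define a map $\Omega_N\to Y$ by sending $x_{i/m}$ to $x_i$ and $\eta_{[(i-1)/m,\,i/m]}$ to $\eta^i$. For intervals of smaller level, send $\eta_w$ recursively to the image of the tower $f_{w''}\eta_{w'}$. This respects the differential and the relations, and it sends $f_{[0,1]}$ to $f_m\cdots f_1$. The map extends to $\Omega'$, one variable at a time. Indeed, the image of each $\zeta$ is a coboundary by Lemma~\ref{test}(2), and a primitive chosen in the augmentation ideal has square zero. The image of $h$ now contradicts Lemma~\ref{test}(3).
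\end{proof}

\section{An unbounded counterexample}\label{S:unbounded}

The ring of Theorem~\ref{thmB} will be a union of finite rings $C_l$, each of which splits off a nilpotent thickening of an $l$-resolved ring. We need two lemmas in order to keep a family of morphisms deep throughout the construction.

\subsection{Making morphisms deep}
For minimal complexes $P$ and $Q$, let $b(P,Q)$ be the least integer $b\geq0$ such that $P^*\otimes Q$ vanishes in degrees greater than $b$.

\begin{lemma}\label{absorb}
Let $C\in\Vcal$ be finite, with maximal ideal $\mm$, and let $n\geq1$. There is a homomorphism $C\to C'$ in $\Vcal$ with the following properties:
\begin{enumerate}
\item[(1)] it is a split monomorphism of $C$-modules;
\item[(2)] $C'/N$ is $n$-resolved for some nilpotent ideal $N\supseteq\mm C'$;
\item[(3)] if a morphism $f\colon P\to Q$ of minimal complexes over $C$ is a composite of $b(P,Q)+1$ morphisms killed by $-\otimes k$, then $f\otimes C'$ is deep.
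\end{enumerate}
\end{lemma}
\begin{proof}
Take $G$ as in Proposition~\ref{resolved}. By duality, there is a non-zero deep morphism $G\to W$ with $W$ minimal. It is given by a cocycle whose class $a$ in $E=\Coker(W^{-1}\to W^0)$ is non-zero. Let $G'=G\oplus E\in\Vcal$ be the trivial square-zero extension. Multiplication by $a$ on $G'$ factors as $G'\to W\otimes_GG'\to G'$, so it is deep by Lemma~\ref{deep}(3). The homomorphism $\Lambda(y)\to G'$, $y\mapsto a$, is injective. It splits as a map of modules, because $\Lambda(y)$ is self-injective.

\noindent
Choose generators $y_1,\dots,y_p$ of $\mm$, so that $C$ is a quotient of $\Lambda=\Lambda(y_1,\dots,y_p)$. Put
\[
C'=C\otimes_\Lambda(G')^{\otimes p}.
\]
The splittings above give (1). Let $N$ be the ideal generated by the $p$ copies of $E$. Then $N^{p+1}=0$, $N\supseteq\mm C'$ and $C'/N=G^{\otimes p}$, which gives (2).

\noindent
For (3), let $\lambda$ be the idempotent of $\Def{k}$ in $\D(C')$, and let $K$ be the Koszul complex over $C$ on $y_1,\dots,y_p$. Each $y_i$ is deep over $C'$, so $C'\to\lambda$ factors through the cone of $y_i$. Tensoring these factorizations, we see that $C'\to\lambda$ factors through $K\otimes_CC'$. It is thus enough to show that the composite $P\to Q\to Q\otimes K$ vanishes in $\D(C)$.

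\noindent
Put $b=b(P,Q)$ and $\bar K=\tau^{\geq-b}K$. Since $H^0(P^*\otimes Q\otimes\tau^{<-b}K)=0$, the map $\Hom(P,Q\otimes K)\to\Hom(P,Q\otimes\bar K)$ is injective. The complex $\bar K$ is an iterated extension of $b+1$ shifted $k$-vector spaces. If $X'\to X\to X''$ is a triangle, $g\otimes X'=0$ and $h\otimes X''=0$, then $gh\otimes X=0$. By induction, $f\otimes\bar K=0$, which completes the proof.
\end{proof}

\begin{lemma}\label{glue}
Let $B=B'\times_kB''$ with $B',B''\in\Vcal$. Let $g$ and $h$ be composable chain maps of minimal complexes over $B$ which become deep over both $B'$ and $B''$. Then $gh$ is deep over $B$.
\end{lemma}
\begin{proof}
We have $B=k\oplus\mm'\oplus\mm''$ with $\mm'\mm''=0$, so $B'$ is both a subring and a quotient of $B$. Write every matrix with entries in $\mm'\oplus\mm''$ as a sum $g=g'+g''$ accordingly. If $d$ is the differential of a minimal complex and $\psi$ has entries in $\mm'$, then $d\psi=d'\psi$ and $\psi d=\psi d'$. Hence a matrix with entries in $\mm'$ is a chain map over $B$ if and only if it is one over $B'$.

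\noindent
Let $\Psi$ be the set of chain maps of minimal $B$-complexes which have entries in $\mm'$ and become deep over $B'$. Then $g',h'\in\Psi$ and $gh=g'h'+g''h''$. By symmetry, it suffices to show that any composite $\psi\chi$ with $\psi,\chi\in\Psi$ is deep.

\noindent
By Lemma~\ref{deep}(1), over $B'$ we can write $\chi=\chi_1\chi_2\chi_3+d'\sigma+\sigma d'$, where the $\chi_i$ are deep chain maps of minimal complexes. View the two intermediate complexes as complexes over $B$ via $B'\subseteq B$. Then $\chi_i\in\Psi$, and
\[
\psi\chi=(\psi\chi_1)(\chi_2\chi_3)+d(\psi\sigma)+(\psi\sigma)d.
\]
So the composites of two members of $\Psi$ satisfy the hypothesis of Lemma~\ref{deep}(2), and they are deep.
\end{proof}

\subsection{The construction}

\begin{prop}\label{diagonal}
There are a ring $R\in\Vcal$, which is the direct limit of a sequence $C_0\to C_1\to\cdots$ of finite rings in $\Vcal$, and homomorphisms $R\to R_l$ in $\Vcal$ for $l\geq1$, such that:
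\begin{enumerate}
\item[(1)] $R$ has a non-zero deep morphism;
\item[(2)] the composite $C_l\to R\to R_l$ is a split monomorphism of $C_l$-modules;
\item[(3)] $R_l/N_l$ is $l$-resolved for a nilpotent ideal $N_l$ containing the image of the maximal ideal of $C_l$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct inductively rings $B_l\in\Vcal$, finite subrings $C_l\subseteq B_l$, and finite sets $F_l$ of chain maps of minimal $C_l$-complexes which become deep over $B_l$. To start, let $B_0$ be a ring with a non-zero deep chain map $f_0$ of minimal complexes, as provided by Proposition~\ref{resolved}. Let $C_0$ be a finite subring over which $f_0$ is defined, and put $F_0=\{f_0\}$.

\noindent
Suppose that the data for $l$ are given. By Lemma~\ref{deep}(1), each $f\in F_l$ is homotopic over $B_l$ to a composite $g_4g_3g_2g_1$ of deep chain maps of minimal complexes. Each $g_i\colon P\to Q$ is in turn homotopic to a composite of $b(P,Q)+1$ such maps. Let $C_{l+1}\subseteq B_l$ be the subring generated by $C_l$ and the entries of all the differentials, maps and homotopies involved. It is finite. Let $C_{l+1}\to R_{l+1}$ be given by Lemma~\ref{absorb} with $n=l+1$. Put
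\[
B_{l+1}=B_l\times_kR_{l+1},
\]
and embed $C_{l+1}$ diagonally. Each $g_i$ is defined over $C_{l+1}$ and is deep over $B_l$. It is deep over $R_{l+1}$ by Lemma~\ref{absorb}(3). By Lemma~\ref{glue}, the composites $g_2g_1$ and $g_4g_3$ are deep over $B_{l+1}$. Let $F_{l+1}$ consist of these composites, for all $f\in F_l$.

\noindent
Put $R=\varinjlim C_l$. For $i\geq l$, the maps $C_i\subseteq B_i\to B_l$ are compatible with the transition maps. They define a homomorphism $R\to B_l$ which extends the inclusion of $C_l$. Composing with the projection to $R_l$, we obtain (2) and (3) from Lemma~\ref{absorb}. Over $R$, each member of $\bigcup_lF_l$ has entries in the maximal ideal and is homotopic to a composite of two other members. So all of them are deep by Lemma~\ref{deep}(2). Finally, $f_0$ is non-zero over $R$, because it is non-zero over $B_0$.
\end{proof}

\begin{theorem}\label{unbounded}
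The ring $R$ of Proposition~\ref{diagonal} fails $\TC$. Let $A$ be a finitely presented $R$-algebra, and let $\Dcal$ be a definable $\otimes$-ideal of $\D(A)$ whose idempotent $\lambda$ satisfies $H^i(\lambda)=0$ for $i\gg0$. Then $\Dcal$ is compactly generated. In particular, every pseudoflat epimorphism out of $A$ is flat.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{deep}(4). For the second, choose $n\geq0$ with $H^i(\lambda)=0$ for $i>n$. By Theorem~\ref{hrbek}(2), we have to show that $A_\pp\in\Dcal$ for each prime $\pp$ of $A$ with $k(\pp)\in\Dcal$.

\noindent
There are $j>n$ and a finitely generated $C_j$-algebra $A_j$ such that $A=R\otimes_{C_j}A_j$. Let $O$ be the localization of $A_j$ at the contraction of $\pp$, and put $O_0=k\otimes_{C_j}O$. The maximal ideal of $R$ is nil, so $R\otimes_{C_j}O$ is local, and it equals $A_\pp$. The ring $O_0$ is a noetherian local $k$-algebra with residue field $k(\pp)$. We have
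\[
A_\pp=\varinjlim_{l\geq j}C_l\otimes_{C_j}O,
\]
and each $C_l\otimes_{C_j}O$ splits off the $A_\pp$-algebra $R_l\otimes_{C_j}O$ as a module. By Lemma~\ref{closure}(4), it is enough to show that $R_l\otimes_{C_j}O\in\Dcal$ for $l\geq j$. Modulo the nilpotent ideal generated by $N_l$, this ring becomes $G\otimes_kO_0$, where $G=R_l/N_l$ is $l$-resolved. By Lemma~\ref{closure}(2), it remains to show that $G\otimes_kO_0\in\Dcal$.

\noindent
Let $G\to\Lambda$ and $0\to G\to\Omega^0\to\dots\to\Omega^l$ witness that $G$ is $l$-resolved. The $A$-algebra $\Lambda\otimes_kO_0$ is the direct limit of the rings $\Lambda'\otimes_kO_0$, where $\Lambda'$ is generated by finitely many of the variables of $\Lambda$. Each of these rings is a retract of $\Lambda\otimes_kO_0$, and it is noetherian and local with residue field $k(\pp)$. Parts (3) and (4) of Lemma~\ref{closure} give $\Lambda\otimes_kO_0\in\Dcal$. Hence all the modules $\Omega^i\otimes_kO_0$ lie in $\Dcal$. Since $l>n$, Lemma~\ref{closure}(5) applies to the exact sequence
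\[
0\to G\otimes_kO_0\to\Omega^0\otimes_kO_0\to\dots\to\Omega^l\otimes_kO_0
\]
and yields $G\otimes_kO_0\in\Dcal$.

\noindent
Finally, let $\Dcal$ correspond to a pseudoflat epimorphism as in Theorem~\ref{hrbek}(4). Then $\tau^{\leq0}\lambda\in\Dcal$ by Lemma~\ref{closure}(1). The reflection $A\to\lambda$ factors through $\tau^{\leq0}\lambda$, so $\lambda$ is a retract of $\tau^{\leq0}\lambda$. Thus $H^i(\lambda)=0$ for $i>0$. Therefore $\Dcal$ is compactly generated, and the epimorphism is flat.
\end{proof}

\begin{rmk}
The ring $R$ has only one prime, so the only compactly generated definable $\otimes$-ideals of $\D(R)$ are $0$ and $\D(R)$. Theorem~\ref{unbounded} says that there is another one, and that the idempotent of every such ideal has cohomology in arbitrarily large degrees. In other words, $\D(R)$ has non-trivial smashing localizations, but none of them preserves bounded above complexes.

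A non-zero proper idempotent ideal of a local ring gives a non-flat pseudoflat epimorphism \cite[Proposition 5.7]{Hrb23}. So $R$ satisfies condition (iii) of Theorem~\ref{thmA}, and the assumption on cotangent spaces cannot be dropped from (iii)$\implies$(i). By Theorem~\ref{poly}, it cannot be dropped from Corollary~\ref{finitetype} either.
\end{rmk}

\end{document}
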